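\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\Real{\mathbb{R}}
\newcommand\Comp{\mathbb{C}}
\newcommand\FF{\mathcal{F}}
\newcommand\JJ{\mathcal{J}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\wt{\operatorname{wt}}
\newcommand\vx{\boldsymbol{x}}
\newcommand\va{\boldsymbol{a}}
\newcommand\vc{\boldsymbol{c}}
\newcommand\vt{\boldsymbol{t}}
\newcommand\vxi{\boldsymbol{\xi}}
\newcommand\trans{{}^t\!}
\newcommand\nil{\mathfrak{n}}

\title{Positivity of Multiplication for\\ Generalized Schur $P$-Functions}
\author{Claude}
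\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all real polynomial sequences $\FF$ for which every product of a
Schur $P$-function and one of Okada's generalized $P$-functions $P^\FF_\mu$ is a
nonnegative combination of the $P^\FF_\lambda$. They are the orthogonal polynomials
of measures on $[0,\infty)$ and their degenerations, which include the factorial
monomials with nonnegative parameters. The same classification holds for
Macdonald's ninth variation of Schur functions. The proof writes the multiplication
matrix as a sum of nonnegative rank-one matrices, one for each solution of a family
of Schubert problems. We also extend Okada's positive Pieri rule from factorial
monomials to all sequences with a three-term recurrence.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A product of two Schur functions is a nonnegative combination of Schur functions,
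and the same is true of Schur $P$-functions. Both families can be deformed by
replacing the powers $u^d$ in their defining formulas with arbitrary polynomials
$f_d(u)$. For Schur functions this is Macdonald's ninth variation \cite{Mac92},
and for $P$-functions it is due to Okada \cite{Okada}. We determine exactly which
of these deformations keep multiplication by the classical functions positive.

Throughout, a \emph{polynomial sequence} $\FF=\{f_d\}_{d\ge0}$ consists of monic
polynomials $f_d\in\Real[u]$ with $\deg f_d=d$. Nothing is lost by taking them
monic: positive rescaling changes no sign below, and a negative leading coefficient
destroys positivity already in one variable. For $I=\{i_1>\dots>i_k\}$ we write
$f_I=f_{i_1}\wedge\dots\wedge f_{i_k}$.

\begin{definition}[\cite{Mac92,Okada}]
Let $\vx=(x_1,\dots,x_n)$ and $A=\big((x_j-x_i)/(x_j+x_i)\big)_{i,j}$. For
polynomials $g_1,\dots,g_k$, let $W$ be the $n\times k$ matrix $(g_j(x_i))$.
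Define linear maps $\Phi$ and $\Psi$ by
\begin{align*}
\Phi(g_1\wedge\dots\wedge g_k)
 &=\prod_{i<j}\frac{x_j+x_i}{x_j-x_i}\cdot
   \Pf\begin{pmatrix}A&W\\-\trans W&O\end{pmatrix}
 &&(k\equiv n \bmod 2),\\
\Psi(g_1\wedge\dots\wedge g_k)
 &=\det W\Big/\prod_{i<j}(x_i-x_j) &&(k=n).
\end{align*}
For a strict partition $\lambda$, let $I(\lambda)$ be its set of parts, with $0$
adjoined if this is needed to make $|I(\lambda)|\equiv n\bmod2$. The
\emph{generalized $P$-function} is $P^\FF_\lambda=\Phi(f_{I(\lambda)})$. For a
partition $\lambda$ of length at most $n$, the \emph{generalized Schur function} is
$s^\FF_\lambda=\Psi(f_{\lambda_1+n-1}\wedge\dots\wedge f_{\lambda_n})$.
\end{definition}

The powers $u^d$ give the classical functions $P_\lambda$ and $s_\lambda$. The
factorial monomials $(u|\va)^d=(u-a_0)\cdots(u-a_{d-1})$ give the factorial functions
$P_\lambda(\vx|\va)$ and $s_\lambda(\vx|\va)$. For any $\FF$, the $P^\FF_\lambda$
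with $l(\lambda)\le n$ form a basis of the ring spanned by the Schur $P$-functions,
and the others vanish \cite[Proposition~2.1, Corollary~5.2]{Okada}. So we can write
\begin{equation}\label{eq:m}
P_\nu(\vx)\,P^\FF_\mu(\vx)
 =\sum_{l(\lambda)\le n}m^\lambda_{\mu,\nu}\,P^\FF_\lambda(\vx).
\end{equation}
Okada gave a determinant formula for the case $\nu=(r)$ \cite[Theorem~5.3]{Okada}.
For factorial monomials he deduced that $m^\lambda_{\mu,(r)}$ is a polynomial in $\va$
with nonnegative coefficients \cite[Theorem~6.6]{Okada}, and he conjectured the same
for every $\nu$ \cite[Conjecture~6.14]{Okada}. Our answer to the question of when
all $m^\lambda_{\mu,\nu}$ are nonnegative uses the following terms.

\begin{definition}
We call $\FF$ a \emph{Jacobi sequence} if
\begin{equation}\label{eq:rec}
uf_d=f_{d+1}+a_df_d+b_df_{d-1}\qquad(d\ge0,\ f_{-1}=0)
\end{equation}
with $a_d\in\Real$ and $b_d\ge0$. We call it a \emph{Stieltjes sequence} if in
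addition no $f_d$ has a negative zero.
\end{definition}

\begin{example}
(1) The Stieltjes sequences with all $b_d=0$ are the factorial monomials with all
$a_d\ge0$.

(2) By the theorems of Favard and Stieltjes (see \cite{Chihara}), the Stieltjes
sequences with all $b_d>0$ are the orthogonal polynomials of positive measures on
$[0,\infty)$ with infinite support and finite moments.

(3) If \eqref{eq:rec} holds and $n$ is even, expanding $u^2\wedge u$ gives
$$
P_{(2,1)}=P^\FF_{(2,1)}+a_0P^\FF_{(2)}+(a_0a_1-b_1)P^\FF_{(1)} .
$$
So the conditions $a_d,b_d\ge0$ do not suffice for positivity.
\end{example}

Our main result (Theorem~\ref{thm:main}) is that
\emph{all $m^\lambda_{\mu,\nu}$ are nonnegative if and only if $\FF$ is a Stieltjes
sequence}, and likewise for generalized Schur functions.

The closest earlier results concern the case $b_d=0$, which belongs to equivariant
Schubert calculus \cite{IN}. They include the rule of Molev--Sagan \cite{MS}, the
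positivity theorems of Graham \cite{Graham} and Gao--Xiong \cite{GX}, and the Pieri
rules of \cite{CI,Okada,Triple}. When $b_d>0$, the case $\mu=\emptyset$ is the known
total positivity of a matrix of generalized Stieltjes--Rogers polynomials (see
\cite{PSZ}). The one-variable case of our sharper Theorem~\ref{thm:nodes} follows
from a theorem of Micchelli--Willoughby \cite{MW}.

Section~2 states the positivity theorems and proves that the Stieltjes condition is
necessary. Section~3 shows that certain Schubert problems attached to a Jacobi matrix
have only nonnegative real solutions. Section~4 sums over these solutions to obtain a
quadrature-type formula in any minuscule representation (Theorem~\ref{thm:quad}).
Section~5 applies it to half-spin representations and exterior powers, which proves
sufficiency. Section~6 gives an explicit positive Pieri rule for all sequences
\eqref{eq:rec} (Theorem~\ref{thm:Pieri}). That rule is positive coefficient by
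coefficient, whereas for general $\nu$ we prove positivity only at real values of the
parameters (see Conjecture~\ref{conj}). Appendix~A lists the standard facts we use.

\section{Positivity theorems}

In this section we state the main results and prove the easier implications.

\subsection{Statements}

\begin{theorem}\label{thm:main}
For a polynomial sequence $\FF$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\FF$ is a Stieltjes sequence.
\item[(b)] $m^\lambda_{\mu,\nu}\ge0$ for all $n$, $\lambda$, $\mu$, $\nu$.
\item[(c)] For all $n$, $m^\lambda_{\mu,\nu}\ge0$ whenever $\nu=(1)$ or $\mu=\emptyset$.
\end{enumerate}
The same equivalence holds for the coefficients of $s^\FF_\lambda$ in $s_\nu s^\FF_\mu$.
\end{theorem}

We derive (a)$\Rightarrow$(b) from a sharper statement. For a Jacobi sequence, the
zeros $t^{(N)}_0\le\dots\le t^{(N)}_{N-1}$ of $f_N$ are the eigenvalues of the
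symmetric tridiagonal matrix with diagonal $a_0,\dots,a_{N-1}$ and off-diagonal
$\sqrt{b_1},\dots,\sqrt{b_{N-1}}$. By Cauchy interlacing, $t^{(N)}_k$ weakly
decreases with $N$. Put $\xi_k=\lim_Nt^{(N)}_k\in[-\infty,\infty)$ and
$\vxi=(\xi_0,\xi_1,\dots)$.

\begin{theorem}\label{thm:nodes}
Let $\FF$ be a Jacobi sequence.
\begin{enumerate}
\item[(1)] If $\xi_0+\xi_1\ge0$, then every product $P_\nu(\vx|\vxi)P^\FF_\mu(\vx)$
is a nonnegative combination of the $P^\FF_\lambda(\vx)$.
\item[(2)] If $\xi_0>-\infty$, then every product $s_\nu(\vx|\vxi)s^\FF_\mu(\vx)$
is a nonnegative combination of the $s^\FF_\lambda(\vx)$.
\end{enumerate}
\end{theorem}

The proof is given in Section~5. If all $b_d=0$ and $a_0\le a_1\le\cdots$, then
$\vxi=\va$, and the theorem is Graham's positivity for orthogonal and ordinary
Grassmannians, evaluated at real parameters.

\begin{corollary}\label{cor:c}
Theorem~\ref{thm:nodes} remains true if $\vxi$ is replaced in the first factor by any
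real sequence $\vc$ with $c_k\le\xi_0$ for all $k$.
\end{corollary}

\begin{proof}
We have
\begin{align*}
(u|\vc)^r&=\sum_je_{r-j}(\xi_0-c_0,\dots,\xi_0-c_{r-1})\,(u-\xi_0)^j,\\
(u-\xi_0)^j&=\sum_kh_{j-k}(0,\xi_1-\xi_0,\dots,\xi_k-\xi_0)\,(u|\vxi)^k .
\end{align*}
All arguments of $e_{r-j}$ and $h_{j-k}$ are nonnegative. Hence both transition
matrices have nonnegative minors, by the Lindstr\"om--Gessel--Viennot lemma (see
\cite{Brenti}). Taking wedge products and applying $\Phi$, we see that
$P_\nu(\vx|\vc)$ is a nonnegative combination of the $P_\kappa(\vx|\vxi)$. The same
argument applies to $\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $D$ be the derivation of $\bigwedge\Real[u]$ that extends multiplication by $u$.

\begin{lemma}\label{lem:Chev}
We have
$$
(x_1+\dots+x_n)\Phi(\omega)=\Phi(D\omega+f_1\wedge f_0\wedge\omega),
\qquad
(x_1+\dots+x_n)\Psi(\omega)=\Psi(D\omega).
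$$
\end{lemma}

\begin{proof}
Note that $f_1\wedge f_0=u\wedge1$. By linearity we may take $\omega$ to be a wedge
of powers of $u$. The identities then say that $P_{(1)}P_\mu=\sum P_\lambda$ and
$s_{(1)}s_\mu=\sum s_\lambda$, summed over the strict partitions, respectively
partitions, obtained by adding a cell to $\mu$. These are classical
\cite[I.5, III.8]{Mac95}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:nodes}]
A Stieltjes sequence has $\xi_1\ge\xi_0\ge0$, so (a)$\Rightarrow$(b) is
Corollary~\ref{cor:c} with $\vc=0$. The implication (b)$\Rightarrow$(c) is trivial.

Assume (c), for either $\Phi$ or $\Psi$, and write $uf_r=\sum_sJ_{sr}f_s$. The case
$n=1$, $\nu=(1)$ gives $J_{sr}\ge0$. For $s\le r-2$, the coefficient of
$f_{r-1}\wedge f_s$ in $D(f_r\wedge f_{r-1})$ is $-J_{sr}$. So the case $n=2$,
$\nu=(1)$ and Lemma~\ref{lem:Chev} give $J_{sr}=0$. Thus $\FF$ is a Jacobi sequence.

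Next take $\mu=\emptyset$ and $0\le j<n$. Let $\omega$ be the wedge
$u^n\wedge\dots\wedge u^0$ with the factor $u^j$ omitted. The coefficient of
$f_{n-1}\wedge\dots\wedge f_0=u^{n-1}\wedge\dots\wedge u^0$ in $\omega$ is found by
replacing $u^n$ with $u^n-f_n$. It equals $(-1)^{n-j}[u^j]f_n$, and it is nonnegative
by (c). So $(-1)^nf_n(-u)$ is monic with nonnegative coefficients, and $f_n$ has no
negative zero.
\end{proof}

\section{Real intersections of Schubert varieties}

In this section we attach Schubert problems to a Jacobi matrix and show that their
solutions are real and nonnegative. Labels (M1)--(M3) and (T1)--(T5) refer to
Appendix~A.

\subsection{Jacobi elements}

Let $G$ be a simply connected, simply laced, complex simple group with its split real
form. We denote by $e_i^\pm$ the Chevalley generators, by $\alpha_i$ the simple roots,
by $\mathfrak t$ the real Cartan subalgebra, and by $B^\pm\supset U^\pm$ the standard
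Borel subgroups and their unipotent radicals. We write $g\cdot B=gBg^{-1}$.

Let $V$ be a minuscule representation. It has a basis $\{v_\lambda\}$, indexed by its
weights, such that $e_i^\pm v_\lambda=v_{\lambda\pm\alpha_i}$, where the right-hand
side is $0$ if $\lambda\pm\alpha_i$ is not a weight. All matrices refer to this basis,
and $p_\lambda$ denotes the coordinates. The weights are partially ordered by the
cover relations $\lambda\lessdot\lambda+\alpha_i$. Let $\emptyset$ be the lowest
weight and $|\lambda|$ the height of $\lambda$ above it.

Put $X=G[v_\emptyset]\subset\mathbb P(V)$. Let $X_\lambda$ and $X^\lambda$ be the
closures of the cells $B^-[v_\lambda]$ and $B^+[v_\lambda]$. For $A$ in the Lie
algebra and $p\in X$, let $A_p\in T_pX$ be the corresponding tangent vector.

Fix a \emph{Jacobi element}
\begin{equation}\label{eq:J}
\JJ=h+\sum_i\beta_i(e_i^++e_i^-),\qquad h\in\mathfrak t,\quad\beta_i>0 .
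\end{equation}
It acts on $V$ as a real symmetric matrix. By (T3), $\exp\JJ=\gamma\exp(t)\gamma^{-1}$,
where $t\in\mathfrak t$ has $\alpha_i(t)>0$ for all $i$, and $\gamma\in yU^+(\Real)$
with $y\in U^-_{>0}$. Both $\JJ$ and $\gamma t\gamma^{-1}$ are diagonalizable with
real eigenvalues, so they are equal. We put
$$
w_\nu=\gamma v_\nu,\qquad q_\nu=p_\nu\circ\gamma^{-1},\qquad Z^\nu=\gamma X^\nu,
\qquad Y(\lambda,\mu,\nu)=X_\lambda\cap X^\mu\cap Z^\nu .
$$
Then $\JJ w_\nu=\nu(t)w_\nu$. The $Z^\nu$ are the orbit closures of $y\cdot B^+$,
and they are stable under $\exp(s\JJ)$.

\begin{prop}\label{prop:real}
If $|\lambda|=|\mu|+|\nu|$, then $Y(\lambda,\mu,\nu)$ is finite. Each of its points
lies in the open cells of $X_\lambda$, $X^\mu$ and $Z^\nu$, is a transverse
intersection point, and is represented by a vector with nonnegative real coordinates.
\end{prop}

This statement is an instance of the totally positive form of the Shapiro--Shapiro
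conjecture, formulated for Grassmannians in \cite[Conjecture~4.1]{Sottile00}. For
flags osculating a rational normal curve, reality is due to
Mukhin--Tarasov--Varchenko \cite{MTV} and, in the orthogonal case, to Purbhoo
\cite{Purbhoo}; nonnegativity in Grassmannians is due to Karp--Purbhoo \cite{KP}.
Our flags are not of that kind in general, so we include a full proof of the instance
that we need.

\subsection{Transversality at real points}

We say that submanifolds are transverse at a point if their conormal spaces there are
linearly independent. Their codimensions then add up to at most $\dim X$.

\begin{lemma}\label{lem:trans}
Let $y_1,y_2\in U^-_{>0}$ and
$(B_0,B_1,B_2,B_3)=(B^-,\ B^+,\ y_1\cdot B^+,\ y_1y_2\cdot B^+)$.
At every real point $p\in X$, the four orbits $B_jp$ are transverse.
\end{lemma}

\begin{proof}
By (M3), we must show that real elements $A_j\in\nil(B_j)\cap\nil_p$ with
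$A_0+A_1+A_2+A_3=0$ all vanish. For $s\in\Real$ put $g_j=\exp(sA_j)\in B_j$. Since
$\nil_p$ is abelian, $g_1g_2g_3=g_0^{-1}$. Define
$$
B_2(s)=g_1\cdot B_2,\qquad B_3(s)=g_1g_2\cdot B_3,\qquad
r(s)=g_0^{-1}y_1y_2\in U^-(\Real).
$$
Then $B_3(s)=g_0^{-1}\cdot B_3=r(s)\cdot B^+$. By (T5), each of the pairs
\begin{equation}\label{eq:opp}
(B^+,B_2(s))=g_1\cdot(B_1,B_2),\qquad (B_2(s),B_3(s))=g_1g_2\cdot(B_2,B_3)
\end{equation}
consists of opposite Borel subgroups, for every $s$.

Let $\Sigma$ be the set of $s$ for which there are $r_1,r_2\in U^-_{>0}$ with
$B_2(s)=r_1\cdot B^+$ and $r(s)=r_1r_2$. It contains $0$, and it is open by (T1).
Suppose that a sequence in $\Sigma$ tends to $s$. Along this sequence,
$\chi(r_1)+\chi(r_2)$ converges to $\chi(r(s))$, where $\chi$ is the homomorphism in
(T4). So along a subsequence $r_1$ and $r_2$ converge to elements of $U^-_{\ge0}$
that satisfy the two equations at $s$. By \eqref{eq:opp} and (T5), these limits lie
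in $U^-_{>0}$. Hence $\Sigma$ is closed, and $\Sigma=\Real$.

Thus $r(s)\in U^-_{>0}$ for all $s$. The affine function $\chi(r(s))$ is positive on
$\Real$, so it is constant. By (T4), the polynomial $\exp(-sA_0)$ is bounded, and
therefore $A_0=0$.

By (T2), we can write $y_1^{-1}\cdot B^+=z_1^{-1}\cdot B^-$ and
$y_2\cdot B^+=z_2\cdot B^-$ with $z_1,z_2\in U^+_{>0}$. Then $z_1y_1^{-1}$ carries
$(B_1,B_2,B_3)$ to $(B^-,B^+,z_1z_2\cdot B^-)$. By (T2) again, this triple begins a
quadruple of the type in the lemma. The argument above, with the fourth element equal
to zero, gives $A_1=0$. Finally $A_2=-A_3\in\nil(B_2)\cap\nil(B_3)=0$.
\end{proof}

\begin{lemma}\label{lem:realpts}
\begin{enumerate}
\item[(1)] If $|\lambda|=|\mu|+|\nu|$, then every real point of $Y(\lambda,\mu,\nu)$
has the properties stated in Proposition~\ref{prop:real}.
\item[(2)] Let $|\lambda|=|\mu|+|\nu|+1$ and $C=Y(\lambda,\mu,\nu)$. The zero sets of
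$p_\lambda$, $p_\mu$ and $q_\nu$ on $C$ are, respectively,
$$
\bigcup_{\lambda'\lessdot\lambda}Y(\lambda',\mu,\nu),\qquad
\bigcup_{\mu'\gtrdot\mu}Y(\lambda,\mu',\nu),\qquad
\bigcup_{\nu'\gtrdot\nu}Y(\lambda,\mu,\nu').
$$
At a real point of one of these sets, $C$ is a smooth curve, exactly one of the three
forms vanishes, and its zero is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ be a real vector representing the point, and let $r\in U^-_{>0}$. The
quadruple $(B^-,r^{-1}\cdot B^+,B^+,y\cdot B^+)$ is a real translate of one in
Lemma~\ref{lem:trans}, so its four orbits through $[p]$ are transverse. The
codimensions of $X_\lambda$, $X^\mu$ and $Z^\nu$ already add up to $\dim X$. Hence
$[p]$ lies in their open cells, and its orbit under $r^{-1}\cdot B^+$ is open. The
last condition says that $p_\emptyset(rp)\ne0$.

Since $U^-_{>0}$ is connected, we can choose the sign of $p$ so that
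$p_\emptyset(rp)\ge0$ for all $r\in U^-_{\ge0}$. Given a weight $\kappa$, choose
$i_1,\dots,i_k$ with $e^-_{i_1}\cdots e^-_{i_k}v_\kappa=v_\emptyset$, and take
$r=\exp(se^-_{i_1})\cdots\exp(se^-_{i_k})$. As $(e_i^-)^2=0$ on $V$, we have
$p_\emptyset(rp)=p_\kappa s^k+O(s^{k-1})$ for $s\to+\infty$. So $p_\kappa\ge0$.

(2) The zero sets are given by (M1). At a real point of $Y(\lambda,\mu',\nu)$, part
(1) shows that $p_\lambda q_\nu\ne0$ and that $X_\lambda$, $X^{\mu'}$, $Z^\nu$ are
transverse. By (M2), $X^\mu$ is smooth there and $p_\mu$ is a local equation of
$X^{\mu'}$ in it. So $C$ is a smooth curve on which $p_\mu$ has a simple zero. The
other two cases are proved in the same way.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:real}}

By Lemma~\ref{lem:realpts} (1), it remains to show that $Y(\lambda,\mu,\nu)$ is
finite and real. We use induction on $|\nu|$ and move one Schubert divisor at a time,
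in the spirit of \cite{Sottile99}. For $\nu=\emptyset$, the set is
$\{[v_\lambda]\}$ if $\lambda=\mu$ and is empty otherwise.

Assume the claim for $\nu$. Let $|\lambda|=|\mu|+|\nu|+1$ and $C=Y(\lambda,\mu,\nu)$.
We must show that $q_\nu$ has finitely many zeros on $C$, all real. Since $X$ is
smooth, each irreducible component of $C$ has dimension at least $1$, and so meets the
hyperplane $p_\mu=0$. By the induction hypothesis and Lemma~\ref{lem:realpts} (2),
this hyperplane section consists of finitely many real simple zeros, at which
$p_\lambda q_\nu\ne0$. Therefore $C$ is a (possibly empty) curve, $p_\mu$ has exactly
$\deg C$ real zeros on it, and
\begin{equation}\label{eq:nonzero}
\text{none of $p_\lambda$, $p_\mu$, $q_\nu$ vanishes identically on a component of $C$.}
\end{equation}

For $s>0$ consider the linear form $\ell_s=p_\emptyset\circ\exp(-s\JJ)$. The number
$p_\emptyset(\JJ^kv_\kappa)$ is zero for $k<|\kappa|$ and positive for $k=|\kappa|$.
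Hence on the span of $X^\mu$ we have
\begin{equation}\label{eq:lim0}
s^{-|\mu|}\ell_s\to c\,p_\mu\quad(s\to0),\qquad c\ne0.
\end{equation}
Since $\kappa(t)>\nu(t)$ for $\kappa>\nu$, on the span of $Z^\nu$ we have
\begin{equation}\label{eq:liminf}
e^{s\nu(t)}\ell_s\to p_\emptyset(w_\nu)\,q_\nu\quad(s\to\infty).
\end{equation}
Here $p_\emptyset(w_\nu)\ne0$. Indeed, \eqref{eq:lim0} applied to the $B^+$-cell
containing $[w_\nu]$ shows that $\ell_s(w_\nu)=e^{-s\nu(t)}p_\emptyset(w_\nu)$ is
nonzero for small $s$.

By (T3), $\exp(s\JJ)=y_1b$ with $y_1\in U^-_{>0}$ and $b\in T_{>0}U^+_{>0}$. As
$\exp(s\JJ)$ fixes $y\cdot B^+$, we have $y_1^{-1}y\cdot B^+=by\cdot B^+$. Since
$by\in G_{>0}$, it follows that $y_1^{-1}y\in U^-_{>0}$. So Lemma~\ref{lem:trans}
applies to
$$
(B^-,\ B^+,\ \exp(s\JJ)\cdot B^+,\ y\cdot B^+).
$$
The zero set of $\ell_s$ on $X$ is the complement of the open orbit of the third
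group. At a real zero of $\ell_s$ on $C$, the four orbits thus have codimensions at
least $\dim X-|\lambda|$, $|\mu|$, $1$ and $|\nu|$. These numbers add up to $\dim X$,
so transversality forces equality in each. With (M2), this shows that every real zero
of $\ell_s$ on $C$ is a simple zero at a smooth point of $C$.

Extend the family $s^{-|\mu|}\ell_s$ to $s=0$ by \eqref{eq:lim0}. By the implicit
function theorem and the compactness of $C(\Real)$, its number of real zeros on $C$ is
locally constant on $[0,\infty)$. This number is therefore always $\deg C$, and by
B\'ezout's theorem $\ell_s$ has no other zeros on $C$. By \eqref{eq:nonzero}, $q_\nu$
has finitely many zeros on $C$. By \eqref{eq:liminf} and Hurwitz's theorem on the
normalization of $C$, each of them is a limit of zeros of $\ell_s$, and so is real.
\qed

\section{Quadrature-type formula}

In this section we express the action of a Schubert class as a sum over the points of
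Proposition~\ref{prop:real}. The eigenvalues that occur are defined by the
equivariant Chevalley recursion (compare \cite{MS}).

\begin{lemma}\label{lem:sigma}
Let $t\in\mathfrak t$ satisfy $\alpha_i(t)>0$ for all $i$. There are unique numbers
$\sigma_\nu(\kappa)$ such that $\sigma_\emptyset(\kappa)=1$,
$\sigma_\nu(\kappa)=0$ unless $\nu\le\kappa$, and
\begin{equation}\label{eq:sigma}
\big(\kappa(t)-\nu(t)\big)\sigma_\nu(\kappa)=\sum_{\nu'\gtrdot\nu}\sigma_{\nu'}(\kappa).
\end{equation}
They depend continuously on $t$.
\end{lemma}

\begin{proof}
Given the vanishing condition, \eqref{eq:sigma} is automatic unless $\nu<\kappa$. For
$\nu<\kappa$ it determines $\sigma_\nu(\kappa)$, by downward induction, as a positive
multiple of $\sigma_\kappa(\kappa)$. The condition $\sigma_\emptyset(\kappa)=1$ then
fixes $\sigma_\kappa(\kappa)$.
\end{proof}

For $\lambda-\mu=\sum k_i\alpha_i$ we write $\beta^{\lambda-\mu}=\prod\beta_i^{k_i}$.

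\begin{theorem}\label{thm:quad}
For a Jacobi element \eqref{eq:J} and a weight $\nu$, put
\begin{equation}\label{eq:M}
M_\nu=\sum_{|\lambda|=|\mu|+|\nu|}\beta^{\lambda-\mu}
 \sum_{[p]\in Y(\lambda,\mu,\nu)}\frac{p\,\trans p}{p_\lambda p_\mu}.
\end{equation}
Then $M_\nu$ has nonnegative entries, and $M_\nu w_\kappa=\sigma_\nu(\kappa)w_\kappa$
for all $\kappa$.
\end{theorem}

The main step is the following recursion.

\begin{lemma}\label{lem:res}
We have $\JJ M_\nu+M_\nu\JJ-2\nu(t)M_\nu=2\sum_{\nu'\gtrdot\nu}M_{\nu'}$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a quadratic form on $V$. We view it as a linear form on symmetric
matrices by $\langle\Omega,p\,\trans p\rangle=\Omega(p)$, and we put
$\varphi=\Omega/q_\nu^2$. On each curve $Y(\lambda,\mu,\nu)$ with
$|\lambda|=|\mu|+|\nu|+1$, consider the differential
$$
\eta=\beta^{\lambda-\mu}\,\varphi\ d\Big(\frac{q_\nu^2}{p_\lambda p_\mu}\Big),
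$$
which is well defined by \eqref{eq:nonzero}. On the normalizations of these curves,
the residues add up to zero. All poles lie in the sets of
Lemma~\ref{lem:realpts} (2), and these sets are real by Proposition~\ref{prop:real}.

At a zero of $q_\nu$ the residue is $2\beta^{\lambda-\mu}\Omega(p)/(p_\lambda p_\mu)$.
These points contribute $2\sum_{\nu'\gtrdot\nu}\langle\Omega,M_{\nu'}\rangle$ in total.

We group the other poles by the points $p\in Y(\lambda,\mu,\nu)$, where now
$|\lambda|=|\mu|+|\nu|$. Such a point occurs on the curves
$Y(\lambda+\alpha_i,\mu,\nu)$ and $Y(\lambda,\mu-\alpha_i,\nu)$, whenever
$\lambda+\alpha_i$, respectively $\mu-\alpha_i$, is a weight. Put
$R=T_pX_\lambda\cap T_pX^\mu$ and $g=q_\nu^2/(p_\lambda p_\mu)$. By transversality,
$T_pX=R\oplus T_pZ^\nu$. Let $\pi$ be the projection onto the second summand.

The vector $(e_i^+)_p$ is tangent to $X^\mu$. If $\lambda+\alpha_i$ is not a weight,
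it is also tangent to $X_\lambda$ by (M2), so $\pi((e_i^+)_p)=0$. Otherwise it is
tangent to $X_{\lambda+\alpha_i}$, and hence $\pi((e_i^+)_p)$ is tangent to the curve
$Y(\lambda+\alpha_i,\mu,\nu)$. The function $\tau=p_{\lambda+\alpha_i}/p_\lambda$ is a
local coordinate on this curve. As $d\tau$ vanishes on $R$, we have
$d\tau(\pi((e_i^+)_p))=1$. On this curve
$\eta=\beta^{\lambda-\mu}\beta_i\,\varphi\,d(g/\tau)$, and its residue at $p$ is
$$
-\beta^{\lambda-\mu}g(p)\ d\varphi\big(\pi((\beta_ie_i^+)_p)\big).
$$
The same computation applies to $e_i^-$ and $\mu-\alpha_i$. Moreover $\pi(h_p)=0$,
and $\pi(\JJ_p)=\JJ_p$ because $Z^\nu$ is stable under $\exp(s\JJ)$. Since
$q_\nu\circ\JJ=\nu(t)q_\nu$, the total contribution of $p$ is
$$
-\beta^{\lambda-\mu}g(p)\,d\varphi(\JJ_p)
=-\frac{\beta^{\lambda-\mu}}{p_\lambda p_\mu}
 \big\langle\Omega,\ \JJ p\,\trans p+p\,\trans p\,\JJ-2\nu(t)\,p\,\trans p\big\rangle .
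$$
Summing over $\lambda$, $\mu$ and $p$ proves the lemma, as $\Omega$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Every term of \eqref{eq:M} is a nonnegative matrix by Proposition~\ref{prop:real}.
Write $M_\nu=\sum\rho_\nu(\kappa,\kappa')\,w_\kappa\trans w_{\kappa'}$. The variety
$Z^\nu$ lies in the span of the $w_\kappa$ with $\kappa\ge\nu$, so
$\rho_\nu(\kappa,\kappa')=0$ unless $\kappa,\kappa'\ge\nu$. Lemma~\ref{lem:res} gives
$$
\big(\kappa(t)+\kappa'(t)-2\nu(t)\big)\rho_\nu(\kappa,\kappa')
 =2\sum_{\nu'\gtrdot\nu}\rho_{\nu'}(\kappa,\kappa').
$$
If $\kappa\ne\kappa'$ and both are $\ge\nu$, the first factor is positive. Downward
induction on $\nu$ shows that $\rho_\nu(\kappa,\kappa')=0$ for $\kappa\ne\kappa'$.

Now $M_\emptyset=\sum v_\lambda\trans v_\lambda$ is the identity matrix, so
$\rho_\emptyset(\kappa,\kappa)\,\trans w_\kappa w_{\kappa'}=\delta_{\kappa,\kappa'}$.
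Hence $w_\kappa$ is an eigenvector of $M_\nu$ with eigenvalue
$\rho_\nu(\kappa,\kappa)/\rho_\emptyset(\kappa,\kappa)$. These eigenvalues satisfy
the conditions of Lemma~\ref{lem:sigma}.
\end{proof}

\begin{example}
For the vector representation of $SL_N$, the matrices $M_\nu$ are the products
$(\JJ-t_0)\cdots(\JJ-t_{k-1})$, where $t_0<t_1<\cdots$ are the eigenvalues of $\JJ$.
Their nonnegativity is the tridiagonal case of the theorem of \cite{MW}.
\end{example}

For $P$-functions we need to allow some of the lowering operators to be absent.

\begin{corollary}\label{cor:quad}
Let $\JJ=h+\sum_i(e_i^++b_ie_i^-)$ with $h\in\mathfrak t$ and $b_i\ge0$. Suppose
that $\JJ$ is $G$-conjugate to $t\in\mathfrak t$, that all $\alpha_i(t)>0$, and that
the numbers $\kappa(t)$ are distinct. Let $\sigma_\nu(\JJ)$ be the operator that acts
by $\sigma_\nu(\kappa)$ on the $\kappa(t)$-eigenline of $\JJ$. Then $\sigma_\nu(\JJ)$
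has nonnegative entries.
\end{corollary}

\begin{proof}
Replace every $b_i$ by $b_i+\varepsilon$ with $\varepsilon>0$. The new element
$\JJ_\varepsilon$ is conjugate to a Jacobi element with
$\beta_i=\sqrt{b_i+\varepsilon}$ by an element of $\exp\mathfrak t$, which acts on $V$
as a positive diagonal matrix. Let $t_\varepsilon$ be the dominant element of
$\mathfrak t$ conjugate to $\JJ_\varepsilon$. As $\varepsilon\to0$, $t_\varepsilon$
stays bounded. Any limit point is dominant and gives every invariant polynomial the
same value as $t$ does, so $t_\varepsilon\to t$. Since the eigenvalues are simple,
$\sigma_\nu(\JJ_\varepsilon)\to\sigma_\nu(\JJ)$. Each $\sigma_\nu(\JJ_\varepsilon)$ is
nonnegative by Theorem~\ref{thm:quad}.
\end{proof}

\section{Applications to generalized $\boldsymbol{P}$-functions and Schur functions}

In this section we prove Theorem~\ref{thm:nodes} by identifying the multiplication
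matrices with the operators $\sigma_\nu(\JJ)$.

\subsection{Generalized $\boldsymbol{P}$-functions}

Fix $\mu$ and $\nu$, and take $N>|\mu|+|\nu|+3$. Let $\vt=(t_0\le\dots\le t_{N-1})$
be the zeros of $f_N$, so that $t_0+t_1\ge\xi_0+\xi_1\ge0$. Write
\begin{equation}\label{eq:k}
P_\nu(\vx|\vt)\,P^\FF_\mu(\vx)=\sum_\lambda k_\lambda P^\FF_\lambda(\vx).
\end{equation}
Since $P^\FF_\lambda$ is $P_\lambda$ plus terms of lower degree, only
$|\lambda|\le|\mu|+|\nu|$ occur. For the same reason, $k_\lambda$ is a polynomial in
the $a_d$, $b_d$ and $t_d$, and this polynomial does not depend on $N$. So it suffices
to prove $k_\lambda\ge0$ and then let $N\to\infty$.

We make two reductions. First, we have
$P^\FF_\lambda(\vx,0,0)=P^\FF_\lambda(\vx)$ \cite[Proposition~2.7]{Okada}. So we may
increase $n$ by an even number and assume $n\ge N$.

Second, we may assume that the $2^N$ subset sums of $\vt$ are distinct. Indeed, this
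condition is the nonvanishing of a polynomial in $a_0,\dots,a_{N-1}$, and it holds for
$a_d=2^dR$ with $R$ large. So we can achieve it by adding arbitrarily small positive
numbers to the $a_d$. This decreases no $t_d$, and $k_\lambda$ varies continuously.
After this reduction we have $|t_0|<t_1<\dots<t_{N-1}$.

Identify $\Comp^N$ with $\Comp[u]/(f_N)$, with basis $f_0,\dots,f_{N-1}$, and let $J$
be the matrix of multiplication by $u$. Take $G=\mathrm{Spin}_{2N}$ and the half-spin
representation $V=\bigoplus_{k\equiv n\ (2)}\bigwedge^k\Comp^N$ with basis $\{f_I\}$.
The Chevalley generators act as follows. For $1\le d<N$, the operator $e_d^+$ replaces
$d-1\in I$ with $d$. The operator $e_0^+$ is $\omega\mapsto f_1\wedge f_0\wedge\omega$.
The $e_i^-$ are their transposes.

A matrix in the Levi subalgebra $\mathfrak{gl}_N$ acts on $V$ as the induced derivation
minus half its trace. On $t=\operatorname{diag}(t_0,\dots,t_{N-1})$ the simple roots
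take the positive values $t_0+t_1$ and $t_d-t_{d-1}$. Through
$\lambda\mapsto I(\lambda)$, the weights correspond to the strict partitions with
$\lambda_1<N$, ordered by inclusion of diagrams, and
$$
\lambda(t)=\sum_{d\in I(\lambda)}t_d-\frac12\operatorname{tr}J .
$$

Put $\JJ=J+e_0^+$. It has the form required in Corollary~\ref{cor:quad}, with
coefficient $0$ at $e_0^-$. The matrix $J$ is $SL_N$-conjugate to $t$, and $e_0^+$
lies in the nilradical $\bigwedge^2\Comp^N$, which $SL_N$ preserves. So $\JJ$ is
conjugate to an element of $t+\operatorname{Lie}U^+$. As $t$ is regular, $\JJ$ is
conjugate to $t$. Hence $\sigma_\nu(\JJ)$ has nonnegative entries.

For a weight $\kappa$, let $\vt_\kappa\in\Real^n$ consist of the $t_d$ with
$d\in I(\kappa)$, followed by an even number of zeros. If $\lambda_1=N$, then
$P^\FF_\lambda(\vt_\kappa)=0$: after the added zeros are removed, the Pfaffian that
defines it has a zero column, since $f_N(t_d)=0$. Therefore Lemma~\ref{lem:Chev} shows
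that the row vector $\omega_\kappa=\big(P^\FF_\lambda(\vt_\kappa)\big)_{\lambda_1<N}$
satisfies
\begin{equation}\label{eq:eig}
\omega_\kappa\,\JJ=\kappa(t)\,\omega_\kappa .
\end{equation}
Its entry at $\emptyset$ is $1$, so the $\omega_\kappa$ form a basis of left
eigenvectors of $\JJ$.

The same reasoning applies to the factorial monomials $(u|\vt)^d$, because
$(u|\vt)^N=f_N$. For them, \eqref{eq:eig} says that the numbers
$P_\lambda(\vt_\kappa|\vt)$ satisfy the recursion \eqref{eq:sigma} in $\lambda$. If
$\lambda$ is maximal with $P_\lambda(\vt_\kappa|\vt)\ne0$, this recursion gives
$\lambda(t)=\kappa(t)$, and so $\lambda=\kappa$. Thus $P_\lambda(\vt_\kappa|\vt)=0$
unless $\lambda\le\kappa$. Lemma~\ref{lem:sigma} now yields
$P_\nu(\vt_\kappa|\vt)=\sigma_\nu(\kappa)$.

Evaluating \eqref{eq:k} at $\vt_\kappa$, we obtain
$$
\omega_\kappa\sum_\lambda k_\lambda v_\lambda
 =\sigma_\nu(\kappa)\,\omega_\kappa v_\mu
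 =\omega_\kappa\,\sigma_\nu(\JJ)v_\mu
$$
for every $\kappa$. So $k_\lambda$ is the $(\lambda,\mu)$ entry of $\sigma_\nu(\JJ)$,
which is nonnegative. This proves Theorem~\ref{thm:nodes} (1). \qed

\subsection{Generalized Schur functions}

For Theorem~\ref{thm:nodes} (2) we keep $n$ fixed and take $N>n+|\mu|+|\nu|$. As
before, we may assume that the subset sums of $\vt$ are distinct. Let $G=SL_N$ and
$V=\bigwedge^n\Comp^N$. Let $\JJ$ and $t$ be the traceless parts of $J$ and
$\operatorname{diag}(t_0,\dots,t_{N-1})$. The simple roots take the values
$t_d-t_{d-1}>0$, so no condition on $t_0+t_1$ is needed.

The weights correspond to the partitions $\kappa$ with $l(\kappa)\le n$ and
$\kappa_1\le N-n$. Put $\vt_\kappa=(t_{\kappa_j+n-j})_{1\le j\le n}$. If
$\lambda_1=N-n+1$, the determinant defining $s^\FF_\lambda(\vt_\kappa)$ has a zero
column. So the second identity of Lemma~\ref{lem:Chev} gives \eqref{eq:eig} for
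$\omega_\kappa=(s^\FF_\lambda(\vt_\kappa))_\lambda$. The last two paragraphs of
Section~5.1 now apply with $s$ in place of $P$. They show that the coefficient of
$s^\FF_\lambda$ in $s_\nu(\vx|\vt)s^\FF_\mu$ is an entry of $\sigma_\nu(\JJ)$, and we
let $N\to\infty$. \qed

\section{Pieri-type rule}

In this section we treat one-row partitions $\nu$, for which a weaker hypothesis gives
a stronger conclusion. Suppose that $\FF$ satisfies \eqref{eq:rec}, where the $a_d$ and
$b_d$ may now be indeterminates. Let $J$ be the matrix with $J_{d+1,d}=1$,
$J_{d,d}=a_d$ and $J_{d-1,d}=b_d$, and put
$$
\Theta=(1+zJ)(1-zJ)^{-1},\qquad
c^\lambda_\mu(z)=\delta_{\lambda,\mu}+2\sum_{r\ge1}m^\lambda_{\mu,(r)}z^r .
$$
In our notation, Okada's formula \cite[Theorem~5.3]{Okada} says that
$c^\lambda_\mu(z)$ is the minor $\det\Theta_{I,K}$, where
$$
(I,K)=\begin{cases}
(I(\lambda),\,I(\mu))&\text{if }|I(\lambda)|=|I(\mu)|,\\
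(I(\lambda)\setminus\{0\},\,I(\mu)\cup\{0\})
 &\text{if }|I(\lambda)|=|I(\mu)|+2\text{ and }0\in I(\lambda)\setminus I(\mu),
\end{cases}
$$
and that $c^\lambda_\mu(z)=0$ in all other cases. For such a pair $(I,K)$ put
$$
\phi_d=|K\cap[0,d)|-|I\cap[0,d)|\quad(d\ge1),\qquad
L=\bigcup_{\phi_d\ne0}\{d-1,d\}.
$$
We use heaps in the sense of Viennot \cite{Viennot}. The pieces are the sets $\{d\}$,
of weight $a_dz$, and $\{d-1,d\}$, of weight $b_dz^2$. Two pieces commute when they
are disjoint. The weight $\wt(H)$ of a heap is the product of the weights of its pieces.

\begin{theorem}\label{thm:Pieri}
\begin{enumerate}
\item[(1)] If some $|\phi_d|\ge2$, then $c^\lambda_\mu(z)=0$. Otherwise
\begin{equation}\label{eq:Pieri}
c^\lambda_\mu(z)=2^{|I\setminus K|}\prod_{\phi_d=1}z\prod_{\phi_d=-1}(b_dz)\
\sum_H\wt(H)\prod_\pi\big(1-(-1)^{|\pi\cap K|}\big),
\end{equation}
where $H$ runs over all heaps and $\pi$ over the maximal pieces of $H$ that are
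disjoint from $L$.
\item[(2)] Each $m^\lambda_{\mu,(r)}$ is a polynomial in the $a_d$ and $b_d$ with
nonnegative integer coefficients.
\item[(3)] A real polynomial sequence has $m^\lambda_{\mu,(r)}\ge0$ for all $n$,
$\lambda$, $\mu$, $r$ if and only if it satisfies \eqref{eq:rec} with all
$a_d,b_d\ge0$.
\end{enumerate}
\end{theorem}

When all $b_d=0$, the sum over heaps factors and \eqref{eq:Pieri} becomes the product
formula of \cite[Theorem~6.6]{Okada}.

\begin{proof}
(1) Truncate $J$ to a large size $N$. Form a square matrix from the rows $d\in I$ of
$1+zJ$ and the rows $d\notin K$ of $1-zJ$, and call $d$ the label of such a row.
Multiplying on the right by $(1-zJ)^{-1}$ shows that its determinant is
$\pm\det\Theta_{I,K}\det(1-zJ)$. For $d\in I\setminus K$, replace the two rows with
label $d$ by the $d$th unit row and the $d$th row of $2zJ$. This changes at most the
sign of the determinant.

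There are $d-\phi_d$ rows with label less than $d$, and they are supported in the
first $d+1$ columns. The other $N-d+\phi_d$ rows are supported in the last $N-d+1$
columns. So the determinant vanishes if $|\phi_d|\ge2$.

Suppose that all $|\phi_d|\le1$. The same count forces the following choices in every
nonzero term of the determinant. If $\phi_d=-1$, column $d$ is matched with the
non-unit row with label $d-1$. If $\phi_d=1$, column $d-1$ is matched with the non-unit
row with label $d$. The $d$th unit row is matched with column $d$. A maximal run of
nonzero $\phi_d$ spans an interval with one end in $I\setminus K$ and the other in
$K\setminus I$, so these choices use exactly the rows and columns labelled by $L$.
They contribute the prefactor in \eqref{eq:Pieri}, up to sign.

What remains is a principal minor of a tridiagonal matrix. It equals
$$
\sum_{\mathcal S}\prod_{\pi\in\mathcal S}\big(-(-1)^{|\pi\cap K|}\wt(\pi)\big),
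$$
where $\mathcal S$ runs over the sets of pairwise disjoint pieces that avoid $L$. By
the inversion formula for heaps \cite{Viennot}, $1/\det(1-zJ)=\sum_H\wt(H)$. Placing
$\mathcal S$ on top of $H$ is a bijection onto the pairs consisting of a heap and a set
of its maximal pieces that avoid $L$. Letting $N\to\infty$, we obtain \eqref{eq:Pieri}
up to a sign that is independent of the parameters. The sequence with $a_d=2$ and
$b_d=1$ has all its zeros in $(0,4)$, so Theorem~\ref{thm:main} shows that the sign is
$+$.

(2) Every term of positive degree in \eqref{eq:Pieri} has an even nonnegative
coefficient.

(3) Sufficiency follows from (2). Necessity was shown, using only $\nu=(1)$, in the
proof of Theorem~\ref{thm:main}.
\end{proof}

We end with a refinement of Theorem~\ref{thm:main} that we have not proved.

\begin{conjecture}\label{conj}
In \eqref{eq:rec} put $a_d=\theta_{2d}+\theta_{2d+1}$ and
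$b_d=\theta_{2d-1}\theta_{2d}$, where $\theta_0=0$ and $\theta_1,\theta_2,\dots$ are
indeterminates. Then every $m^\lambda_{\mu,\nu}$ is a polynomial in the $\theta_j$
with nonnegative integer coefficients.
\end{conjecture}

Nonnegative real $\theta_j$ give a Stieltjes sequence, because the symmetric
tridiagonal matrices of Section~2.1 are then Gram matrices. So Theorem~\ref{thm:main}
shows that these polynomials are nonnegative on the whole positive orthant, and
Theorem~\ref{thm:Pieri} proves the conjecture for one-row $\nu$. The specialization
$\theta_2=\theta_4=\dots=0$ is the first part of \cite[Conjecture~6.14]{Okada}.

\appendix
\section{Minuscule varieties and total positivity}

This appendix records the facts used in Sections~3 and~4, in the notation of
Section~3.1.

\subsection{Minuscule varieties}

The variety $X$ is smooth and projective. The following facts are standard (see
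\cite{BL}).
\begin{enumerate}
\item[(M1)] The $B^-$-orbits on $X$ are the cells $B^-[v_\lambda]$, of dimension
$|\lambda|$. The variety $X_\lambda$ is the union of the cells with
$\kappa\le\lambda$, and lies in the span of the corresponding $v_\kappa$. Its open
cell is the locus $p_\lambda\ne0$ in $X_\lambda$.
\item[(M2)] If $\lambda+\alpha_i$ is not a weight, then $X_\lambda$ is stable under
$\exp(\Comp e_i^+)$. Otherwise the cells of $\lambda$ and $\lambda+\alpha_i$ form one
orbit of a minimal parabolic subgroup, open in $X_{\lambda+\alpha_i}$. In that case
$X_{\lambda+\alpha_i}$ is smooth at each $p\in B^-[v_\lambda]$, with tangent space
$T_pX_\lambda\oplus\Comp(e_i^+)_p$. The function $p_{\lambda+\alpha_i}/p_\lambda$
vanishes on $B^-[v_\lambda]$ and has derivative $1$ along $(e_i^+)_p$.
\item[(M3)] The nilradical $\nil_p$ of the stabilizer of $p\in X$ is abelian. The
Killing form identifies it with $T_p^*X$. For a Borel subgroup $B$ with nilradical
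$\nil(B)$, the conormal space of the orbit $Bp$ at $p$ is $\nil(B)\cap\nil_p$.
\end{enumerate}
Statements (M1) and (M2) also hold for $B^+$ and $X^\lambda$, with the order reversed,
with $e_i^-$ and $-\alpha_i$ in place of $e_i^+$ and $\alpha_i$, and with codimension
in place of dimension.

\subsection{Total positivity}

Let $(i_1,\dots,i_m)$ be a reduced word of the longest element $w_0$ of the Weyl group.
Let $U^\pm_{>0}$ and $U^\pm_{\ge0}$ be the sets of products
$\exp(c_1e^\pm_{i_1})\cdots\exp(c_me^\pm_{i_m})$ with all $c_j>0$ and with all
$c_j\ge0$, respectively. Put $T_{>0}=\exp\mathfrak t$. The following results are due to
Lusztig \cite{Lusztig}.
\begin{enumerate}
\item[(T1)] These sets do not depend on the reduced word. The set $U^\pm_{>0}$ is an
open subsemigroup of $U^\pm(\Real)$. Its closure is $U^\pm_{\ge0}$, the monoid
generated by the $\exp(ce_i^\pm)$ with $c\ge0$ \cite[\S2, \S4]{Lusztig}.
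\item[(T2)] $U^-_{>0}\cdot B^+=U^+_{>0}\cdot B^-$ \cite[8.7]{Lusztig}. Applying the
automorphism $e_i^\pm\mapsto-e_i^\pm$, we also get
$(U^-_{>0})^{-1}\cdot B^+=(U^+_{>0})^{-1}\cdot B^-$.
\item[(T3)] The set $G_{>0}=U^-_{>0}T_{>0}U^+_{>0}=T_{>0}U^+_{>0}U^-_{>0}$ contains the
exponential of every element \eqref{eq:J}. Every $g\in G_{>0}$ lies in
$y\exp(t)U^+(\Real)y^{-1}$ for some $y\in U^-_{>0}$ and some $t\in\mathfrak t$ with all
$\alpha_i(t)>0$ \cite[\S2, 5.6, 5.9, 8.9, 8.10]{Lusztig}. As $\exp(t)$ is regular, it
follows that $g=\gamma\exp(t)\gamma^{-1}$ with $\gamma\in yU^+(\Real)$.
\end{enumerate}
Two further facts follow directly from the parametrization.
\begin{enumerate}
\item[(T4)] Let $\chi:U^-(\Real)\to\Real$ be the homomorphism with
$\chi(\exp(ce_i^-))=c$ for all $i$. On $U^-_{\ge0}$ it equals $\sum c_j$. So it is
positive on $U^-_{>0}$, and its sublevel sets in $U^-_{\ge0}$ are compact.
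\item[(T5)] For $r\in U^-_{\ge0}$, the groups $B^+$ and $r\cdot B^+$ are opposite if
and only if $r\in U^-_{>0}$. Indeed, $\exp(ce_i^-)\in B^+s_iB^+$ for $c\ne0$, so $r$
lies in $B^+w_0B^+$ exactly when all $c_j\ne0$.
\end{enumerate}

\end{document}
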